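# When Mismatched Decoding Achieves Capacity: A Converse for Superposition Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which additive decoding metrics achieve the Shannon capacity, when the codebook is unrestricted, for a class of memoryless channels with finite inputs and continuous outputs. The class includes binary-input channels whose log-likelihood ratio has a density, with any integrable metric. It also includes finite constellations on Gaussian channels with generalized nearest-neighbor metrics. The mismatch capacity is shown to equal the Shannon capacity if and only if the metric is a positive combination of the log-likelihoods of nested partitions of the input alphabet, in which case multi-layer superposition coding achieves it. In particular, for binary inputs, every non-affine distortion of the log-likelihood ratio reduces the capacity, however small it is. The loss is stable under perturbations of the metric, and persists for the discrete memoryless channels obtained by fine quantization.

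**Index Terms.** Mismatched decoding, mismatch capacity, converse, superposition coding, binary-input channels, Gibbs measures.

## I. Introduction

In mismatched decoding, the receiver maximizes a prescribed additive metric, and only the codebook can be designed. The highest achievable rate is the mismatch capacity $C_{\rm M}$, which is at most the Shannon capacity $C$; see [1] for a survey. This paper asks for which metrics $C_{\rm M}=C$.

For independent random codewords the answer is classical. The LM rate [2], [3] equals $C$ only if the metric is a positive multiple of the log-likelihood, up to terms depending on the input or the output alone [1], [4]. Structured codebooks can do better. Lapidoth [5] showed that a product codebook achieves $C$ on two parallel channels that the metric weights incorrectly. Superposition coding, developed for this problem by Somekh-Baruch [6] and by Scarlett, Martinez and Guillén i Fàbregas [7], extends this mechanism. The tightness results in [7] concern ensemble averages, so they leave open whether other codebooks could remove the remaining loss.

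Converse results are scarce. Balakirsky's claim [8] that the LM rate is optimal for binary inputs was refuted in [9]; see also [10]. The multi-letter results of [11], [12], and that of [13] for stochastic decoders, are not readily evaluated. Single-letter upper bounds were given in [14]–[16]. For binary inputs, the bound of [14] shows a loss when the metric and the likelihood ratio order two outputs differently. To our knowledge, these results do not characterize the equality $C_{\rm M}=C$, nor decide whether a slight smooth distortion of the log-likelihood ratio costs any rate.

Our contributions are as follows.

1. For the class specified in Section I-A, we prove that $C_{\rm M}=C$ if and only if the metric is *layered* (Theorems 1 and 2). Thus, whenever any codebook achieves capacity, superposition coding does.
2. For binary inputs, only positive affine functions of the log-likelihood ratio achieve capacity. Section IV also treats incorrect channel matrices and square-law detection.
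3. The loss is uniform over a neighborhood of the metric (Theorem 3). This gives discrete memoryless channels (DMCs) with $C_{\rm M}<C$ whose metrics order the outputs correctly and are arbitrarily close to matched.

The converse does not give an explicit value for $C-C_{\rm M}$, and it does not cover all DMCs.

The proof constructs a Markov chain on the codebook that moves between codewords compatible with almost the same received sequence. At each coordinate, the chain forgets its initial symbol at a rate determined by the slope of the metric at the received symbol. The information shared by two codewords of the chain is a global quantity, however, and we show that this forces the rates to agree. Differentiating a Gibbs measure in one local field is an idea from the cavity method [17]. We also use the near-i.i.d. output of capacity-achieving codes [18], Marton's coupling [19], and the tensorization of channel comparisons [20].

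### A. System Setup

The input alphabet $\mathcal X$ is finite with $|\mathcal X|\ge2$, and the output alphabet is a standard Borel space. The channel is memoryless, with distinct positive densities $W(\cdot|x)$. Given a real-valued metric $d(x,y)$, the decoder selects a codeword maximizing $\sum_j d(x_j,y_j)$, with ties broken uniformly.

The mismatch capacity $C_{\rm M}$ is the supremum of the rates achievable with vanishing average error probability. We write $C_{\rm M}(Q)$ for the same supremum over constant-composition codes whose compositions tend to $Q$. The mutual information under input $Q$ is $I(Q)$, so that $C_{\rm M}(Q)\le I(Q)$ and $C=\max_Q I(Q)$.

Let $V\subseteq\mathbb R^{\mathcal X}$ be a linear space containing the constants, and let $V_0=\{f\in V:\sum_xf(x)=0\}$. We call $(W,d)$ **regular** if, for some such $V$,

$$\log W(y|x)=\eta_y(x)+a_W(x)+b_W(y),\qquad d(x,y)=g_y(x)+a_d(x)+b_d(y),\tag{1}$$

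with $\eta_y,g_y\in V_0$, and the following hold:

- $\eta_Y$ and $g_Y$ are integrable under each $W(\cdot|x)$.
- The law of $\eta_Y$ is not singular with respect to Lebesgue measure on $V_0$.

No smoothness of $d$ is assumed. When $V=\mathbb R^{\mathcal X}$, as for binary inputs, every metric has the form (1). Regularity is preserved when the input alphabet is restricted to a subset.

### B. Notation

Bold symbols denote sequences, and logarithms are natural. For functions on $\mathcal X$, $\|f\|$ is the maximum norm and $\langle f,f'\rangle_p=\sum_xp(x)f(x)f'(x)$. The derivative in direction $f$ is $\partial_f$.

Given $Q$, we write $Q_{\min}$ for its smallest positive entry, $P_Y=QW$ for the output law, and $P(x|y)$ for the posterior. The divergence between two $\pm1$-valued variables with means $z$ and $z'$ is $D_{\rm b}(z\|z')$. It satisfies $z^2/2\le D_{\rm b}(z\|0)\le z^2$.

## II. Superposition Coding

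### A. Layered Metrics

Fix $Q$. Let $U_1,\dots,U_r$ be functions on the support of $Q$ such that each is a function of the next and $U_r(x)=x$. Let $W_i(y|u)=\sum_xQ(x|U_i=u)W(y|x)$. We call $d$ **$Q$-layered** if, for some such functions and some $\gamma_1,\dots,\gamma_r>0$,

$$d(x,y)=\sum_{i=1}^r\gamma_i\log W_i\big(y\,|\,U_i(x)\big)+a(x)+b(y)\tag{2}$$

for all $x$ in the support and almost all $y$. If $\gamma_r=0$ is also allowed, we call $d$ **weakly $Q$-layered**.

The matched metric has $r=1$, and the parallel-channel example of [5] has $r=2$. The form (2) also appears in the nested logit models of choice theory [21]. The following result is a direct multi-layer extension of the constructions in [6], [7], and does not require regularity.

**Theorem 1.** *If $d$ is $Q$-layered, then $C_{\rm M}(Q)=I(Q)$.*

*Proof.* Let $I_i=I(U_i;Y)$ and $\imath_i(\boldsymbol u,\boldsymbol y)=\sum_j\log\frac{W_i(y_j|u_j)}{P_Y(y_j)}$, with $I_0=\imath_0=0$. Fix $\delta>0$ and set $R_i=\max\{0,I_i-I_{i-1}-\delta\}$. Generate a tree in which each node at depth $i-1$ has $\lceil e^{nR_i}\rceil$ children, drawn independently and letterwise from $Q(u_i|u_{i-1})$. The leaves are the codewords.

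Consider the competitors that leave the transmitted path $\boldsymbol U_1,\dots,\boldsymbol U_r$ at depth $l$. These exist only if $R_l>0$. For $i\ge l$, they have at most $2^re^{n(I_i-I_{l-1}-\delta)}$ ancestors $\bar{\boldsymbol U}$ at depth $i$, each satisfying

$$\mathbb E\exp\big(\imath_i(\bar{\boldsymbol U},\boldsymbol Y)-\imath_{l-1}(\boldsymbol U_{l-1},\boldsymbol Y)\big)=1 .$$

By Markov's inequality, the union bound and the law of large numbers, with probability tending to one all of them satisfy $\imath_i(\bar{\boldsymbol U},\boldsymbol Y)<\imath_i(\boldsymbol U_i,\boldsymbol Y)$. The terms with $i<l$ coincide. Hence the transmitted codeword uniquely maximizes $\sum_i\gamma_i\imath_i$.

Retain the codewords with small error probability and composition near $Q$, and among them those of the most common composition. This costs no rate and makes $a(x)$ irrelevant. Finally, let $\delta\to0$. ∎

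### B. Converse

**Theorem 2.** *Let $(W,d)$ be regular, and let $I(Q)>0$. Then $C_{\rm M}(Q)=I(Q)$ if and only if $d$ is $Q$-layered. Moreover, $C_{\rm M}=C$ if and only if $d$ is $Q$-layered for some capacity-achieving $Q$.*

**Theorem 3.** *Let $(W,d)$ be regular, and suppose that $d$ is not weakly $Q$-layered for any capacity-achieving $Q$. Then there is a $\delta>0$ with the following property. Every metric of the form (1), with $g'$ in place of $g$ and $\max_x\mathbb E[\|g'_Y-g_Y\|\mid X=x]\le\delta$, has mismatch capacity at most $C-\delta$.*

Both theorems are proved in Section III. The following consequence is often easier to check than (2).

**Corollary 1.** *If $(W,d)$ is regular and $C_{\rm M}=C$, then there are inputs $x\ne x'$ and a $\gamma>0$ such that, almost everywhere,*

$$d(x,y)-d(x',y)=\gamma\log\frac{W(y|x)}{W(y|x')}+\text{const}.\tag{3}$$

*Proof.* In (2), merge all the terms for which $U_i$ is injective. Then take $x\neq x'$ that none of the remaining $U_i$ separates. ∎

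## III. Proof of the Converse

We prove the following statement.

**Proposition 1.** *Let $(W,d)$ be regular, and let $I(Q)>0$. Along some sequence of block lengths, consider constant-composition codes with compositions tending to $Q$ and rates tending to $I(Q)$. Suppose that their error probabilities vanish under metrics of the form (1) with $g^{(n)}\to g$ in $L^1$. Then $d$ is weakly $Q$-layered. If $g^{(n)}=g$ for all $n$, then $d$ is $Q$-layered.*

Every code has a constant-composition subcode with asymptotically the same rate and at most twice the error probability. If the rates tend to $C$, every limit point of the compositions is capacity-achieving. Hence Theorems 2 and 3 follow from Proposition 1 and Theorem 1 by a diagonal argument.

We begin with two reductions.

First, the symbols outside the support of $Q$ can be placed in $e^{o(n)}$ ways. We keep a subcode on which the placement is fixed and delete those coordinates. Thus we may assume that $Q$ has full support.

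Second, uniform tie-breaking is a mixture of priority orders. We fix the best order and expurgate. This leaves a code $\mathcal C$ of $M$ distinct codewords, with $\log M=nI(Q)+o(n)$, and disjoint sets $\mathcal D_{\boldsymbol x}$ with $W^n(\mathcal D_{\boldsymbol x}|\boldsymbol x)\ge\frac12$. On $\mathcal D_{\boldsymbol x}$, the codeword $\boldsymbol x$ maximizes

$$g^{(n)}(\boldsymbol x,\boldsymbol y)=\sum_jg^{(n)}_{y_j}(x_j).$$

### A. A Gibbs Measure on the Codebook

Let $h_y=\eta_y+g_y$ and $h^{(n)}_y=\eta_y+g^{(n)}_y$, and define

$$G(\boldsymbol x|\boldsymbol y)=\frac{\exp\sum_jh^{(n)}_{y_j}(x_j)}{\sum_{\bar{\boldsymbol x}\in\mathcal C}\exp\sum_jh^{(n)}_{y_j}(\bar x_j)},\qquad\boldsymbol x\in\mathcal C.\tag{4}$$

From now on, $\boldsymbol Y$ is **i.i.d.** with law $P_Y$, and $\boldsymbol X\sim G(\cdot|\boldsymbol Y)$. Let $\mu$ be the law of $\boldsymbol X$. The first lemma shows that this pair behaves like a reliable transmission over $W$.

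**Lemma 1.** *We have $H(\boldsymbol X|\boldsymbol Y)=o(n)$ and $\Delta_n:=D(P_{\boldsymbol{XY}}\|\mu\times W^n)=o(n)$.*

*Proof.* Let $\imath(\boldsymbol x,\boldsymbol y)=\sum_j\log\frac{W(y_j|x_j)}{P_Y(y_j)}$. Since

$$H(\boldsymbol X|\boldsymbol Y)+\Delta_n=H(\boldsymbol X)-\mathbb E\,\imath\le\log M-\mathbb E\,\imath,$$

it suffices to show that $\mathbb E\,\imath\ge nI(Q)-o(n)$.

Under an auxiliary law $P^*$, let $\boldsymbol X$ be uniform on $\mathcal C$, and let $\boldsymbol Y$ be the channel output conditioned on $\mathcal D_{\boldsymbol X}$. The conditioning at most doubles probabilities, so $\mathbb E^*\imath=nI(Q)+o(n)$ by the $L^1$ law of large numbers. Since the decoding sets are disjoint,

$$D(P^*_{\boldsymbol Y}\|P_Y^n)\le\mathbb E^*\imath-\log M+\log2=o(n).$$

Define

$$\Lambda_\beta(\boldsymbol y)=\log\sum_{\boldsymbol x\in\mathcal C}\exp\Big(\beta\,\imath(\boldsymbol x,\boldsymbol y)+g^{(n)}(\boldsymbol x,\boldsymbol y)-\max_{\bar{\boldsymbol x}\in\mathcal C}g^{(n)}(\bar{\boldsymbol x},\boldsymbol y)\Big).$$

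Under $P^*$ we have $\Lambda_1(\boldsymbol Y)\ge\imath(\boldsymbol X,\boldsymbol Y)$. Apply Lemma 5 of the Appendix with the weight $\max_x|\log\frac{W(y|x)}{P_Y(y)}|+2\|g^{(n)}_y\|$. This gives $\mathbb E\Lambda_1\ge nI(Q)-o(n)$.

For $0<\beta<1$, Jensen's inequality gives

$$\mathbb E\Lambda_\beta\le\log M-n(1-\beta)\sum_xQ(x)D_\beta\big(W(\cdot|x)\|P_Y\big)+o(n),$$

where $D_\beta$ is the Rényi divergence. The code has constant composition, so $G\propto\exp(\imath+g^{(n)})$. Convexity in $\beta$ therefore yields

$$\mathbb E[\imath\,|\,\boldsymbol Y]=\partial_\beta\Lambda_\beta\big|_{\beta=1}\ge\frac{\Lambda_1-\Lambda_\beta}{1-\beta}.$$

Hence $\liminf\frac1n\mathbb E\,\imath\ge\sum_xQ(x)D_\beta(W(\cdot|x)\|P_Y)$. Letting $\beta\uparrow1$ completes the proof. ∎

Next we set aside a few coordinates. Expand $\Delta_n$ by the chain rule in a uniformly random order. The expected terms are nondecreasing, by convexity of the divergence, so the $m$th is at most $\Delta_n/(n-m+1)$. We can therefore choose a set $T$ of size $m=n-o(n)$ such that

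$$\frac1m\sum_{j\in T}\mathbb E\,D\big(P_{Y_j|\boldsymbol X,\boldsymbol Y_{T\setminus j}}\,\big\|\,W(\cdot|X_j)\big)\to0.\tag{5}$$

Let $S$ be the complement of $T$, and let $J$ be uniform on $T$ and independent of everything else. By (5), the law of $(X_J,Y_J)$ tends to $Q\times W$ in total variation. Moreover, $I(\boldsymbol X;\boldsymbol Y_S|\boldsymbol Y_T)\le\Delta_n-|S|\log Q_{\min}$, so

$$H(\boldsymbol X|\boldsymbol Y_T)=o(n),\qquad D(P_{\boldsymbol X\boldsymbol Y_T}\|\mu\times W^m)=o(n).\tag{6}$$

### B. A Markov Chain on the Codebook

Keeping $\boldsymbol Y_T$ fixed, alternately resample $\boldsymbol Y_S$ given the codeword, and the codeword given $\boldsymbol Y$. This produces codewords $\boldsymbol X^{(0)}=\boldsymbol X,\boldsymbol X^{(1)},\dots$ that form a stationary Markov chain given $\boldsymbol Y_T$. Its transition operator is a conditional expectation composed with its adjoint, and is therefore positive semidefinite.

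For $\eta\in V$, let $p_\eta(x)\propto Q(x)e^{a_W(x)+\eta(x)}$, so that $P(\cdot|y)=p_{\eta_y}$. Let $\Sigma\subseteq V_0$ be the support of the law of $h_Y$.

**Lemma 2.** *The set $\Sigma$ has positive Lebesgue measure. Along a subsequence, there is a real-analytic map $\theta:V\to V_0$, unchanged by adding constants to its argument, such that $p(h):=p_{\theta(h)}$ has the following properties.*

1. *$\theta(h_Y)=\eta_Y$ almost surely.*
2. *The operator $K_hf=f-\partial_f\log p(h)$ on $V$ is self-adjoint for $\langle\cdot,\cdot\rangle_{p(h)}$. Its spectrum lies in $[0,1]$, and $\|K_hf\|\le\|f\|$.*
3. *For every $k$ and every $f\in V$,*

$$\mathbb E\,\Big|\,\mathbb E\big[f(X_J^{(k)})\,\big|\,\boldsymbol X,\boldsymbol Y_T,J\big]-\big(K^k_{h_{Y_J}}f\big)(X_J)\Big|\to0.\tag{7}$$

*Proof.* For $j\in T$, replace $h^{(n)}_{Y_j}$ in (4) by a free argument $h\in V$, and average over $\boldsymbol Y_S$. Call the result $F_j(\boldsymbol x;h)$; it also depends on $\boldsymbol Y_{T\setminus j}$. At $h=h^{(n)}_{Y_j}$ it equals $\mathbb P[\boldsymbol X=\boldsymbol x|\boldsymbol Y_T]$. Let $\bar F_j(\boldsymbol x)=\mathbb P[\boldsymbol X=\boldsymbol x|\boldsymbol Y_{T\setminus j}]$. By (5) and Pinsker's inequality,

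$$\mathbb E\sum_{\boldsymbol x}\Big|F_J(\boldsymbol x;h^{(n)}_{Y_J})-\bar F_J(\boldsymbol x)\frac{P(x_J|Y_J)}{Q(x_J)}\Big|\to0.\tag{8}$$

For complex $h$ with $\|\operatorname{Im}h\|<1$, the real part of the denominator in (4) is at least half its value at $\operatorname{Re}h$. Thus $F_j$ is holomorphic in this region, with $|F_j(\boldsymbol x;h)|\le2F_j(\boldsymbol x;\operatorname{Re}h)$. By Montel's theorem, the functions

$$p_n(h)(x)=\mathbb E\sum_{\boldsymbol x:\,x_J=x}F_J(\boldsymbol x;h)$$

converge along a subsequence to a holomorphic limit $p(h)$. The convergence is locally uniform and includes the derivatives. By (8), $p(h_Y)=P(\cdot|Y)$ almost surely.

For real arguments, $p(h)\le e^{2\|h-h'\|}p(h')$, so $p$ is positive and $\log p$ is Lipschitz. Hence $\eta_Y$ is a Lipschitz function of $h_Y$. If $\Sigma$ were null, the law of $\eta_Y$ would be singular, so $\Sigma$ has positive measure.

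We will repeatedly use the fact that a real-analytic function vanishing on a set of positive measure vanishes identically. Here it shows that $\log p(h)-\log Q-a_W$ lies in $V$ for all $h$, since it does so on $\Sigma$. This defines $\theta$ and proves the first claim.

Write $[f]_j=\sum_{\bar{\boldsymbol x}}G(\bar{\boldsymbol x}|\cdot)f(\bar x_j)$, with $h$ inserted at coordinate $j$. Then

$$\partial_fG(\boldsymbol x|\cdot)=G(\boldsymbol x|\cdot)\big(f(x_j)-[f]_j\big).\tag{9}$$

It follows that $\langle f',K_hf\rangle_{p(h)}=\lim\mathbb E\big[[f']_J[f]_J\big]$ for all $f'\in\mathbb R^{\mathcal X}$. This formula and Jensen's inequality give the second claim.

For the third claim, set

$$R(\boldsymbol x;h)=F_J(\boldsymbol x;h)-\bar F_J(\boldsymbol x)\frac{p(h)(x_J)}{Q(x_J)}.$$

Take any test functions $\xi_n(\boldsymbol x,J,\boldsymbol Y_{T\setminus J})\in[-1,1]$. The holomorphic functions $h\mapsto\mathbb E\sum_{\boldsymbol x}\xi_nR(\boldsymbol x;h)$ are uniformly bounded. Since $Y_J$ is independent of $(J,\boldsymbol Y_{T\setminus J})$, (8) shows that each of their subsequential limits vanishes on $\Sigma$, and hence everywhere.

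Choosing $\xi_n$ to be the sign of $R$ or of $\partial_fR$ at a worst-case point, we find that $\mathbb E\sum_{\boldsymbol x}|R|$ and $\mathbb E\sum_{\boldsymbol x}|\partial_fR|$ tend to zero locally uniformly in real $h$. Therefore

$$\mathbb E\sum_{\boldsymbol x}\Big|\partial_fF_J(\boldsymbol x;h)-F_J(\boldsymbol x;h)\,\big(\partial_f\log p(h)\big)(x_J)\Big|\to0$$

locally uniformly. The left side is also bounded uniformly in $h$. By (9), at $h=h^{(n)}_{Y_j}$ we have

$$\partial_fF_j(\boldsymbol x;h)=F_j(\boldsymbol x;h)\Big(f(x_j)-\mathbb E\big[f(X^{(1)}_j)\,\big|\,\boldsymbol X=\boldsymbol x,\boldsymbol Y_T\big]\Big).$$

Since $h_Y^{(n)}\to h_Y$ in probability, this proves (7) for $k=1$. The general case follows by induction, using stationarity and the case $k=1$ for a basis of $V$. ∎

### C. Comparison of Decay Rates

The next lemma is the main step. It shows that a function that decays slowly at one output also decays slowly at the others.

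**Lemma 3.** *Let $h_0$ and $h_1$ be Lebesgue density points of $\Sigma$. Suppose that $K_{h_0}f=\kappa_0f$ and $K_{h_1}v=\kappa_1v$, with $\kappa_0<\kappa_1$. Then $\langle f,v\rangle_{p(h_0)}=0$.*

*Proof.* We may assume that $h_0\neq h_1$, and that $f$ and $v$ have unit norm under $p(h_0)$ and $p(h_1)$ respectively. Fix $k$ and put $\boldsymbol X'=\boldsymbol X^{(k)}$. Note that $(\boldsymbol X',\boldsymbol Y_T)$ has the same law as $(\boldsymbol X,\boldsymbol Y_T)$.

We use three small parameters $\tau,\rho,\epsilon$. In this proof, $o(1)$ refers to the limits $n\to\infty$, $\epsilon\to0$, $\rho\to0$ and $\tau\to0$, taken in that order.

Since $\kappa_0<1$, we have $f=\partial_\phi\log p(h_0)$ for $\phi=f/(1-\kappa_0)$. Since $h_0$ is a density point, there is an $h_+\in\Sigma$ equal to $h_0+2\tau\phi+o(\tau)$ modulo constants. Let $\mathcal A_-$, $\mathcal A_+$ and $\mathcal A_1$ be the sets of outputs for which $h_y$ is within $\rho$ of $h_0$, $h_+$ and $h_1$ respectively. They have positive probability, and are disjoint for small $\tau$ and $\rho$.

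Write the posteriors given $\mathcal A_\pm$ as $\bar p\,(1\pm\tau\tilde f)$. Then $\sum_x\bar p\tilde f=0$, $\bar p=p(h_0)+o(1)$ and $\tilde f=f+o(1)$.

Form $\boldsymbol A=(A_j)_{j\in T}$ from $\boldsymbol Y_T$ by independently replacing each output in $\mathcal A_\pm$ by the symbol $*$ with probability $\epsilon/(2P_Y(\mathcal A_\pm))$. Thus $*$ has probability $\epsilon$, and it hides a uniform sign $\sigma$ indicating $\mathcal A_+$ or $\mathcal A_-$. We bound

$$\mathcal I=I(\boldsymbol X;\boldsymbol X'|\boldsymbol A)$$

from above by the correlation at $h_0$, and from below by the correlation at $h_1$.

*Step 1: Upper bound.* Since the two codewords have the same conditional law,

$$\mathcal I\le2H(\boldsymbol X|\boldsymbol A)-I(\boldsymbol X,\boldsymbol X';\boldsymbol Y_T|\boldsymbol A).$$

By (6),

$$H(\boldsymbol X|\boldsymbol A)\le\sum_{j\in T}\mathbb E\Big[\mathbf 1\{A_j=*\}\log\frac{P(X_j|Y_j)}{\bar p(X_j)}\Big]+o(n)=m\epsilon\tau^2\Big(\frac12+o(1)\Big).$$

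Here the variation of $P(\cdot|y)$ within $\mathcal A_\pm$ is negligible, because $\rho\to0$ before $\tau\to0$.

The $Y_j$ are independent given $\boldsymbol A$, so

$$I(\boldsymbol X,\boldsymbol X';\boldsymbol Y_T|\boldsymbol A)\ge\epsilon\sum_{j\in T}I(X_j,X'_j;\sigma_j|A_j=*).$$

Each mutual information on the right is at least $\mathbb E[\sigma_j\zeta-\log\cosh\zeta]\ge\mathbb E[\sigma_j\zeta-\zeta^2/2]$, for any function $\zeta$ of $(X_j,X'_j)$. Take $\zeta=\tau(\tilde f(X_j)+\tilde f(X'_j))$. After averaging over $j$, (7) gives

$$\mathbb E[\sigma\zeta\,|\,*]=\tau^2(2+o(1)),\qquad \tfrac12\mathbb E[\zeta^2\,|\,*]=\tau^2(1+\kappa_0^k+o(1)).$$

Combining these bounds,

$$\mathcal I\le m\epsilon\tau^2\big(\kappa_0^k+o(1)\big).\tag{10}$$

*Step 2: An observation that looks like noise.* Define

$$u(x,y)=\mathbf 1\{y\in\mathcal A_1\}\frac{\bar p(x)\tilde f(x)}{P(x|y)},\qquad t^2=\frac{c\,\epsilon\tau^2}{P_Y(\mathcal A_1)},$$

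where $c=Q_{\min}p_*/4$ and $p_*=\min_xp(h_1)(x)$. The constant $c$ does not depend on $k$.

Let $u_j=u(X_j,Y_j)$, which is a function of $(X_j,A_j)$. Draw conditionally independent signs $B_j$ with means $tu_j$. We claim that

$$D(P_{\boldsymbol B|\boldsymbol A}\|\mathrm{unif}\,|\,P_{\boldsymbol A})=o(n).\tag{11}$$

Let $W_A$ and $W_{AB}$ be the single-letter channels from $X$ to $A$ and to $(A,B)$. Under input $Q$, the sign $B$ is uniform and independent of $A$. For any input law $Q'$, put

$$\alpha=\sum_x\frac{Q'(x)}{Q(x)}\bar p(x)\tilde f(x),\qquad\omega=\sum_x\frac{Q'(x)}{Q(x)}\bar p(x),\qquad\omega_y=\sum_x\frac{Q'(x)}{Q(x)}P(x|y).$$

Then $\omega\le1/Q_{\min}$, and $\omega_y\ge p_*/2$ on $\mathcal A_1$. Writing $D_A=D(Q'W_A\|QW_A)$, the chain rule gives

$$D(Q'W\|QW)-D_A\ge\epsilon\omega\,D_{\rm b}(\tau\alpha/\omega\,\|\,0)\ge\tfrac12\epsilon\tau^2\alpha^2Q_{\min},$$

$$D(Q'W_{AB}\|QW_{AB})-D_A=\int_{\mathcal A_1}\omega_y\,D_{\rm b}(t\alpha/\omega_y\,\|\,0)\,dP_Y\le\tfrac12\epsilon\tau^2\alpha^2Q_{\min}.$$

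By Lemma 6 of the Appendix,

$$D\big(\mu W_{AB}^m\,\|\,(QW_{AB})^m\big)\le D(\mu W^m\|P_Y^m).\tag{12}$$

Let $\ell_{AB}$ and $\ell_Y$ be the log-likelihood ratios whose expectations under $\mu\times W^m$ are the two sides of (12). By (6) and Lemma 5, their expectations under $\mu\times W^m$ and under the actual law differ by $o(n)$. The weight required in Lemma 5 is $\max_x|\log\frac{W(y|x)}{P_Y(y)}|$ plus a constant.

Under the actual law, $\boldsymbol Y_T$ is i.i.d., so $\mathbb E\ell_Y\le0$. Hence $\mathbb E\ell_{AB}\le o(n)$, and

$$D\big(P_{\boldsymbol{AB}}\|(QW_{AB})^m\big)=D(P_{\boldsymbol{AB}}\|\mu W_{AB}^m)+\mathbb E\ell_{AB}=o(n).$$

This proves (11).

*Step 3: Lower bound.* Generate $\boldsymbol B'$ from $\boldsymbol X'$ in the same way, with means $tu'_j=tu(X'_j,Y_j)$. Let $Z_j$ equal $B_j$ or $B'_j$ according to an independent fair coin. Given the codewords and $\boldsymbol A$, its mean is $z_j=t(u_j+u'_j)/2$. By data processing and (11),

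$$D(P_{\boldsymbol Z|\boldsymbol A}\|\mathrm{unif}\,|\,P_{\boldsymbol A})\le I(\boldsymbol B;\boldsymbol B'|\boldsymbol A)+o(n)\le\mathcal I+o(n).$$

The chain rule also gives

$$\begin{aligned}I(\boldsymbol X,\boldsymbol X';\boldsymbol Z|\boldsymbol A)&\le\mathcal I+I(\boldsymbol X;\boldsymbol Z|\boldsymbol X',\boldsymbol A)+I(\boldsymbol X';\boldsymbol Z|\boldsymbol X,\boldsymbol A)\\&\le\mathcal I+\sum_j\mathbb E\big[D_{\rm b}(z_j\|tu'_j/2)+D_{\rm b}(z_j\|tu_j/2)\big].\end{aligned}$$

The left sides of these two displays add up to $\sum_j\mathbb ED_{\rm b}(z_j\|0)$. Using $D_{\rm b}(z\|z')=(z-z')^2/2+O(t^3)$, we obtain

$$\frac{t^2}4\sum_j\mathbb E[u_ju'_j]\le2\mathcal I+O(nt^3)+o(n).\tag{13}$$

Put $s=\langle f,v\rangle_{p(h_0)}$. The transition operator is positive semidefinite, so $u_j-sv(X_j)$ has nonnegative correlation with $u'_j-sv(X'_j)$ given $\boldsymbol Y_T$. Conditioning on $Y_J\in\mathcal A_1$, and using reversibility and (7),

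$$\begin{aligned}\mathbb E[u_Ju'_J\,|\,\mathcal A_1]&\ge2s\,\mathbb E[u_Jv(X'_J)\,|\,\mathcal A_1]-s^2\,\mathbb E[v(X_J)v(X'_J)\,|\,\mathcal A_1]\\&=s^2\kappa_1^k+o(1).\end{aligned}$$

Substitute this and (10) into (13), and divide by $m\epsilon\tau^2$. The term $O(t^3)$ is negligible, since $t^2$ is proportional to $\epsilon$. In the limit,

$$c\,s^2\kappa_1^k\le8\kappa_0^k.$$

This holds for every $k$, so $s=0$. ∎

### D. Identification of the Layers

By Lemma 3, the span of the eigenfunctions of $K_h$ with eigenvalue at least $\lambda$ is the same at all density points of $\Sigma$, for each $\lambda$. Hence there are fixed numbers $1=\lambda_0>\dots>\lambda_r\ge0$ and fixed spaces $E_0\subsetneq\dots\subsetneq E_r=V$ such that

$$\mathrm{Id}-K_h=\sum_{i=1}^r(1-\lambda_i)(\Pi_i-\Pi_{i-1}).\tag{14}$$

Here $\Pi_i=\Pi_i^\eta$ is the orthogonal projection onto $E_i$ under $p_\eta$, and $\eta=\theta(h)$. Both sides of (14) are analytic in $h$, so it holds for all $h$.

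Modulo constants, $\mathrm{Id}-K_h$ is the differential of $\theta$. If $E_0$ contained a nonconstant function, Sard's theorem would make the image of $\theta$ null, contrary to regularity. Thus $E_0$ consists of the constants, and $\theta$ has a local inverse $\eta\mapsto h(\eta)$ on $V_0$. Modulo constants, its differential is

$$\partial_fh(\eta)=\sum_{i=1}^rc_i\Pi_i^\eta f,\qquad\text{where}\quad\sum_{i\ge l}c_i=\frac1{1-\lambda_l}.\tag{15}$$

In particular, every $c_i$ is positive and $c_r\ge1$.

Let $U_i(x)$ be the class of inputs that no function in $E_i$ separates from $x$. These partitions are nested, and $U_r$ is injective because the rows of $W$ are distinct. Write $\mathbb E_\eta$ for expectation under $p_\eta$.

**Lemma 4.** *For all $\eta$, all $i\geq1$ and all $f\in V$, we have $\Pi_i^\eta f=\mathbb E_\eta[f|U_i]$.*

*Proof.* By analyticity, it suffices to consider $\eta$ in the domain of the local inverse. Differentiating the relation $\mathbb E_\eta[(f-\Pi_if)e]=0$, $e\in E_i$, in a direction $f'\in V$ gives

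$$\partial_{f'}\Pi_if=\Pi_i\big[(f-\Pi_if)f'\big].\tag{16}$$

Take $f$, $f'$ and $e$ in the ranges of $\Pi_l-\Pi_{l-1}$ for $l=l_1,l_2,l_3$ respectively. By (15) and (16), pairing the identity $\partial_{f'}\partial_fh=\partial_f\partial_{f'}h$ with $e$ gives

$$\Big(\sum_{l_3\le i<l_1}c_i\Big)\mathbb E_\eta[ff'e]=\Big(\sum_{l_3\le i<l_2}c_i\Big)\mathbb E_\eta[ff'e].$$

The two coefficients differ when $l_1>\max\{l_2,l_3\}$, so the expectation then vanishes. By linearity, $\mathbb E_\eta[(f-\Pi_if)f'e]=0$ for all $f\in V$ and all $f',e\in E_i$.

By (16), $\Pi_i^\eta f$ is therefore unchanged when $\eta$ moves along $E_i$. Since $E_i$ contains the constants, it follows that

$$\sum_xp_\eta(x)\,e^{f'(x)}\,(f-\Pi_i^\eta f)(x)=0$$

for all small $f'\in E_i$. The exponentials $f'\mapsto e^{f'(x)}$ belonging to distinct classes of $U_i$ are linearly independent. Hence $\mathbb E_\eta[f-\Pi_if\,|\,U_i]=0$. As $\Pi_if$ is a function of $U_i$, the lemma follows. ∎

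### E. Completion of the Proof of Proposition 1

Let $p_\eta(U_i(x))$ denote the probability of the class of $x$. By Lemma 4, the map

$$\eta\mapsto\sum_ic_i\log p_\eta(U_i(\cdot))$$

has the differential (15), modulo constants. Hence $h$ and $\sum_ic_i\log p_{\theta(h)}(U_i(\cdot))$ differ, modulo constants, by a fixed function on $\mathcal X$. This holds on an open set of $h$, and therefore for all $h$.

Now set $h=h_y$, use $\theta(h_y)=\eta_y$ and Bayes' rule, and subtract $\eta_y$. This gives (2), with $\gamma_i=c_i$ for $i<r$ and $\gamma_r=c_r-1\ge0$. Thus $d$ is weakly $Q$-layered.

It remains to exclude $c_r=1$ when $g^{(n)}=g$. In this case the decoder depends on each output only through $g_y$. The ordinary converse then gives $I(X;g_Y)=I(X;Y)$ under $Q\times W$, so that $\eta_Y$ is almost surely a measurable function of $g_Y$.

Suppose that $c_r=1$. Then $g_Y=\Gamma(\eta_Y)$ for an analytic map $\Gamma$ whose differential is $\sum_{i<r}c_i\Pi_i^\eta$, modulo constants. This has constant rank $\dim E_{r-1}-1<\dim V_0$. By the constant rank theorem and Fubini's theorem, every Borel set on which $\Gamma$ is injective is null. The law of $\eta_Y$ is carried by such a set, which contradicts regularity. Hence $\gamma_r>0$. ∎

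## IV. Examples

### A. Binary-Input Channels

Let $\mathcal X=\{-1,+1\}$, and put

$$L(y)=\log\frac{W(y|+1)}{W(y|-1)},\qquad\varphi(y)=d(+1,y)-d(-1,y).$$

Corollary 1 gives a complete answer in this case.

**Corollary 2.** *Suppose that $L(Y)$ and $\varphi(Y)$ are integrable, and that the law of $L(Y)$ is not singular. Then $C_{\rm M}=C$ if and only if $\varphi=\gamma L+\mathrm{const}$ almost everywhere, for some $\gamma>0$.*

On the binary-input Gaussian channel, every non-affine front end followed by correlation decoding thus loses capacity. This includes $\varphi(y)=y+\varepsilon\tanh y$ for every $\varepsilon>0$, which is invertible and preserves the order of the outputs.

### B. Discrete Memoryless Channels

Take the binary-input Gaussian channel and any integrable, strictly increasing, non-affine $\varphi$. Quantize the output into finitely many intervals, and give each interval the conditional mean of $\varphi(Y)$ as its metric difference. The result is a DMC whose metric orders the outputs exactly as the likelihood ratio does.

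As the quantization is refined, these metrics converge to $\varphi$ in $L^1$, and the Shannon capacities converge to $C$. By Theorem 3, there is a $\delta>0$ such that the mismatch capacity of every sufficiently fine quantization is at least $\delta$ below its Shannon capacity.

### C. Generalized Nearest-Neighbor Decoding

Let $Y=\mathsf HX+N$, where $X$ lies in a finite real vector constellation, $\mathsf H$ has full column rank, and $N$ is standard Gaussian. Suppose that the decoder minimizes $\sum_j|\psi(y_j)-\hat{\mathsf H}x_j|^2$, with $\psi(Y)$ integrable. This pair is regular, with $V$ the space of affine functions of $x$.

By Corollary 1, $C_{\rm M}<C$ unless, for some nonzero difference $w$ of constellation points and some $\gamma>0$,

$$\psi(y)^{\mathsf T}\hat{\mathsf H}w=\gamma\,y^{\mathsf T}\mathsf Hw+\mathrm{const}\quad\text{almost everywhere.}$$

For scalar constellations, $\psi$ must therefore be affine. For $\psi(y)=y$, the condition is $\hat{\mathsf H}w=\gamma\mathsf Hw$. This holds for the weighted parallel channels of [5], but fails for every nonzero phase offset on a complex Gaussian channel.

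### D. Square-Law Detection

For noncoherent orthogonal signaling in Gaussian noise, the output is $y=(y_x)_{x\in\mathcal X}$. The log-likelihood is $\log\mathrm I_0(A|y_x|)+b(y)$, where $\mathrm I_0$ is the modified Bessel function and $A>0$ depends on the signal-to-noise ratio.

The square-law metric $d(x,y)=|y_x|^2$ is regular, with $V=\mathbb R^{\mathcal X}$. It uses a sufficient statistic and makes optimal symbol decisions. Since $\log\mathrm I_0$ is not quadratic, however, (3) fails. Hence $C_{\rm M}<C$ at every positive signal-to-noise ratio.

## V. Conclusion

For regular channel–metric pairs, we have shown that the metrics achieving capacity are exactly the layered ones, and that multi-layer superposition coding then suffices. The converse applies to all codebooks.

The value of $C_{\rm M}$ for the other metrics remains open, as does an explicit estimate of the loss. The characterization also remains open for general DMCs, and for metrics outside the space $V$ in (1), such as the usual bit-interleaved metrics for large constellations. In those cases, the outputs do not provide the set of uniqueness used in Lemma 2.

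## Appendix: Two Auxiliary Lemmas

**Lemma 5.** *Let $P$ and $P^\circ$ be laws of $(Z,\xi_1,\dots,\xi_n)$ with the same $Z$-marginal and with $D(P\|P^\circ)=o(n)$. Suppose that the $\xi_j$ are conditionally independent given $Z$ under $P^\circ$, and that*

$$|F_n(\boldsymbol\xi)-F_n(\boldsymbol\xi')|\le\sum_{j:\,\xi_j\ne\xi'_j}\big(w_n(\xi_j)+w_n(\xi'_j)\big).$$

*If the weights $w_n(\xi_j)$ are uniformly integrable under both laws, then $\mathbb EF_n-\mathbb E^\circ F_n=o(n)$.*

*Proof.* Marton's inequality [19] states that any law can be coupled with a product law so that the expected number of differing coordinates is at most $\sqrt{nD/2}$, where $D$ is its divergence from the product law. Applying this given $Z$, and using Jensen's inequality, gives a coupling with $o(n)$ expected differences. For every $K$, the difference of the means is then at most

$$2K\cdot o(n)+\sum_j(\mathbb E+\mathbb E^\circ)\big[w_n(\xi_j)\mathbf 1\{w_n(\xi_j)>K\}\big].$$

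Divide by $n$, and let $n\to\infty$ and then $K\to\infty$. ∎

In our applications, each output marginal is at most $2P_Y/Q_{\min}$. Uniform integrability therefore follows from regularity and the $L^1$ convergence of $g^{(n)}$.

The second lemma is the tensorization argument of [20], with one input law held fixed.

**Lemma 6.** *Let $W'$ and $W$ be channels such that $D(Q'W'\|QW')\le D(Q'W\|QW)$ for every input law $Q'$. Then, for every law $\mu$ on $\mathcal X^m$,*

$$D\big(\mu W'^m\,\|\,(QW')^m\big)\le D\big(\mu W^m\,\|\,(QW)^m\big).$$

*Proof.* Replace $W$ by $W'$ one coordinate at a time. When replacing coordinate $j$, apply the chain rule with the $j$th output last. The reference law is a product, so only the last term changes. Apply the hypothesis to that term, with $Q'$ equal to the conditional law of $X_j$ given the other outputs. ∎
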